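# Chaos in the Newton-like equation on compact Lie algebras

Claude

*Autonomous unpublished manuscript*

## A classification, and strange attractors for the SU(2)×SU(2) group

**Abstract.** Kowalski and Rembieliński (chao-dyn/9801020) found numerically that their Newton-like equation is chaotic for the SU(2)×SU(2) group, and suggested that this is its simplest chaotic realization. We prove that on a compact Lie algebra the equation has positive topological entropy for all sufficiently weak damping if and only if the rank is at least two and the driving element is not central. In particular, chaos already occurs for U(2). For SU(2)×SU(2) we also prove that, for an open set of parameters, a set of initial data of positive Lebesgue measure is attracted to strange attractors. No numerical computation is used.

**Keywords:** Lie groups, topological entropy, Shilnikov orbits, strange attractors, SRB measures

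## 1. INTRODUCTION

A basic difficulty of nonlinear dynamics is to decide whether irregular motion seen in a computation is a property of the equations. Kowalski and Rembieliński [1] associated a Newton-like equation with each Lie algebra and found regular motion for SU(2). For SU(2)×SU(2) they computed Poincaré sections and Lyapunov exponents indicating strange attractors [2]. We know of no proof of chaos for any realization of their equation.

This paper gives two such proofs. Section 2 recalls the equation and treats the regular cases. Section 3 establishes positive entropy for U(2) and deduces it for all the remaining cases (Theorem 1). Since entropy may be carried by a set of measure zero, Section 4 returns to SU(2)×SU(2) and constructs chaotic attractors with basins of positive measure (Theorem 2).

## 2. THE NEWTON-LIKE EQUATION

Let $\mathfrak g$ be a compact Lie algebra with an invariant inner product, and fix $Y\in\mathfrak g$ and $\beta>0$. With the factor $i$ absorbed into the generators, the equation of [1,2] is

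$$\ddot X+\beta\dot X+\frac{|\dot X|^2}{|X|^2}X=e^{\operatorname{ad}X}Y-Y. \tag{2.1}$$

The right-hand side is orthogonal to $X$. Hence $X\cdot\dot X$ decays like $e^{-\beta t}$, and

$$R^2=|X|^2+\tfrac2\beta X\cdot\dot X \tag{2.2}$$

is conserved. When it is positive, the solution approaches the invariant manifold $TS_R=\{|X|=R,\ X\cdot\dot X=0\}$. We say that the flow has *positive entropy* if its topological entropy on some compact invariant set is positive.

For $\mathfrak{su}(2)=\mathbf R^3$ write $X=rn$ and $Y=ae$, with unit vectors $n,e$ and $a\ge0$. The force is [1,2]

$$a\,[\sin r\;e\times n-(1-\cos r)\,e^\perp],\qquad e^\perp=e-(e\cdot n)n. \tag{2.3}$$

Put $k(r)=a\sin r/r$ and $g(r)=a(1-\cos r)/r$. On $TS_R$, with $\Omega=k(R)/\beta$, we have

$$\frac d{dt}\Big[\tfrac12|\dot n|^2+g(R)\,e\cdot n-\Omega\,(e\times n)\cdot\dot n\Big]=-\beta\,|\dot n-\Omega\,e\times n|^2 .$$

Every compactly supported invariant measure is therefore carried by rigid rotations. By the variational principle the entropy is zero, in agreement with [1]. It is also zero for any $\mathfrak g$ when $Y$ is central, since then $|\dot X|$ decays exponentially on $TS_R$.

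## 3. DYNAMICS ON THE U(2) GROUP

### 3.1. Large spheres

Let $X=(rn,y)\in\mathfrak{su}(2)\oplus\mathbf R$, with $r^2+y^2=R^2$ and $a>0$. Take $\sqrt{R/a}$ as the unit of time and put $\beta'=\beta\sqrt{R/a}$. With $\nabla_t$ the covariant derivative on the unit sphere, (2.1) becomes

$$\begin{aligned}
&\nabla_t\dot n+(\beta'+2\dot r/r)\dot n=(R/r)[\sin r\;e\times n-(1-\cos r)e^\perp],\\
&\ddot y+\beta'\dot y+R^{-2}(r^2|\dot n|^2+\dot r^2+\dot y^2)\,y=0.
\end{aligned}\tag{3.1}$$

Set $R=2\pi j+\pi/4$ and $y=\sqrt{2R}\,q$, so that $r=R-q^2+O(1/R)$. We factor out rotations about $e$ by using

$$m=(z,v,L),\qquad z=e\cdot n,\quad v=\dot z,\quad L=(e\times n)\cdot\dot n .$$

As $j\to\infty$ and $\beta'\to0$, the system converges in $C^1$ on compact sets to

$$\dot m=V(m)+(1-z^2)\big(0,\cos(\tfrac\pi4-q^2),\sin(\tfrac\pi4-q^2)\big),\qquad \dot q=p,\quad \dot p=-\lambda q, \tag{3.2}$$

where $\lambda=(v^2+L^2)/(1-z^2)$ and $V=(v,\,-\lambda z-1+z^2,\,0)$. We identify $(q,p)$ with $(-q,-p)$.

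Dropping the oscillating term gives the *unperturbed system*, a spherical pendulum driving a Hill equation. Both systems preserve the measure $dm\,dq\,dp/(1-z^2)$.

A *turning point* is a state with $p=0$. It has coordinates $(m,N)$, where $N=q^2$. On the section $\Sigma=\{q=0\}$ we use coordinates $\xi=(m,\ln p^2)$. Let $\Psi^+$ and $\Psi^-$ send a turning point to the next and to the previous intersection with $\Sigma$. The return map is $\mathcal P=\Psi^+\circ(\Psi^-)^{-1}$. Let $\mathcal N(\xi)$ be the value of $N$ at the turning point following $\xi$.

A subscript $0$ on these maps refers to the unperturbed system, and $\ell=\ln\mathcal N_0$. The unperturbed maps commute with simultaneous translations of $\ln N$ and $\ln p^2$, so estimates for them are uniform in the amplitude of $q$.

### 3.2. The unperturbed system

The pendulum conserves $L$ and $E=\lambda/2+z$, and

$$v^2=Q:=2(E-z)(1-z^2)-L^2 .$$

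Its conical motions are centres of $V$ with $-1<z<0$. At such a centre the frequencies $\omega$ of $q$ and $\nu$ of small oscillations of $z$ satisfy

$$\omega^2=\lambda=(1-z^2)/|z|,\qquad \nu^2=(1+3z^2)/|z| .$$

We work near a centre $m_0$ with $z^2=1/2$, where $\nu/\omega=\sqrt5$.

Near $m_0$ the monodromy of the Hill equation over one pendulum period is elliptic and analytic in $m$. Its invariant positive quadratic form of determinant one,

$$J=C(m)q^2+2A(m)qp+B(m)p^2,$$

is a first integral, the Courant–Snyder invariant [3]. By uniqueness and time reversal, $B$ and $C$ are even in $v$. The identity $\dot J=0$ gives

$$\dot B=-2A,\qquad \dot C=-\lambda\dot B,\qquad C=\lambda B+\tfrac12\ddot B. \tag{3.3}$$

Put $I=(E,L,\ln J)$. We need three properties.

**(a) A change of velocity at a turning point alters the next amplitude.** Define

$$b(m,\psi)=\sqrt{\pi/\lambda}\,(1-z^2)(0,\sin\psi,\cos\psi),\qquad W(m,\psi)=D_m\Psi_0^+\,\partial_\psi b .$$

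At $m_0$, a unit variation of $v$ changes $\lambda(t)$ by $-2\nu^{-1}\sin\nu t$. For $q=\cos\omega t$, the resulting variation of $p^2+\omega^2q^2$ at the next turning point is

$$-\frac{2\omega}{\nu}\int_0^{\pi/\omega}\sin\nu t\,\sin2\omega t\,dt=-\frac{4\omega^2\sin(\pi\nu/\omega)}{\nu(\nu^2-4\omega^2)}\ne0 .$$

Thus $d\ell(W(m_0,\psi))$ is a nonzero combination of $\cos\psi$ and $\sin\psi$. Choose $\psi_1\not\equiv\psi_2\pmod\pi$ at which it does not vanish, and let $\mathcal A=\{\psi_1,\psi_2,\psi_1+\pi,\psi_2+\pi\}$. For some $\kappa>0$,

$$|d\ell(W)|>2\kappa|W|>0 \tag{3.4}$$

whenever $m$ is near $m_0$ and $\psi$ is near $\mathcal A$ modulo $2\pi$.

**(b) Such changes control all three integrals.** Call a closed pendulum orbit *nondegenerate* if no $c\in\mathbf R^3\setminus\{0\}$ satisfies $c\cdot\partial_vI=c\cdot\partial_LI=0$ at all turning points over it.

Use $(z,E,L)$ as coordinates on $v>0$. At a turning point $\ln J=\ln C+\ln N$, so such a $c$ can exist only if $\partial_E\ln C$ and $\partial_L\ln C$ are constant along the orbit. The orbit is therefore nondegenerate if $\partial_z\partial_E\ln C$ or $\partial_z\partial_L\ln C$ is nonzero at one of its points. These points form an open set, which we claim is dense.

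Otherwise $C=C_1(z)C_2(E,L)$ on some box. Divide $B$ and $C$ by the first integral $C_2$. Then (3.3) reads

$$C_1'=-\lambda B_z,\qquad C_1=\lambda B+\tfrac12QB_{zz}+\tfrac14Q_zB_z,\qquad\lambda=2(E-z).$$

The first equation gives $B_{zL}=0$. Differentiating the second in $L$ gives $LB_{zz}=\lambda B_L$. Since $L\ne0$, it follows that $B_z$ is a polynomial in $z$. Hence $C_1'$ is a polynomial vanishing at $z=E$ for every $E$ in an interval, so $C_1'=B_z=0$. Then $C_1=2(E-z)B$ with $B>0$ and $C_1$ both independent of $z$, a contradiction.

**(c) The return map is a rotation.** Write $q=\sqrt{BJ}\cos\chi$ and $Aq+Bp=-\sqrt{BJ}\sin\chi$. Then $\dot\chi=1/B$. On a level circle of $I$ in $\Sigma$, the map $\mathcal P_0$ is therefore the shift by $\pi$ of the coordinate $\int dt/B$. Its invariant measure $dt/B$ is even in $v$.

The rotation number $\pi/\oint B^{-1}dt$ is smooth in $m$. At the centres it equals $\nu/2\omega$, so it has no critical points near $m_0$.

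By (b) and (c) we can fix a nondegenerate pendulum orbit with irrational rotation number inside the neighbourhood where (3.4) holds.

### 3.3. The effect of the oscillating force

Define the vector field $b_0=\sqrt\pi\,(1-z^2)|p|^{-1}\partial_v$ on $\Sigma$. We claim that, as $N\to\infty$,

$$\Psi^\pm(m,N)=\Psi_0^\pm\big(m\pm\tfrac12N^{-1/2}b(m,N),\,N\big)\pm\tfrac12b_0\big(\Psi_0^\pm(m,N)\big)+o(N^{-1/2}), \tag{3.5}$$

where the remainder and its first derivatives in $m$ and $N$ obey the same bound, uniformly near $m_0$.

To prove this, put $q=\sqrt N\cos\tau$ for $|\tau|\le\pi/2$. Then

$$p^2=N\Lambda\sin^2\tau,\qquad \frac{dt}{d\tau}=\Lambda^{-1/2},\qquad \Lambda(\tau)=\frac1{\sin^2\tau}\int_0^\tau\lambda\,\sin2\sigma\,d\sigma .$$

Thus (3.2) is equivalent to the Volterra equation

$$m(\tau)=m(0)+\int_0^\tau\Lambda^{-1/2}V(m)\,d\sigma+S(\tau),\qquad S(\tau)=\int_0^\tau hf_N\,d\sigma, \tag{3.6}$$

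where $h=\Lambda^{-1/2}(1-z^2)$ and

$$f_N=\big(0,\cos(\tfrac\pi4-N\cos^2\sigma),\sin(\tfrac\pi4-N\cos^2\sigma)\big).$$

We allow complex $m(0)$ near $m_0$ and complex $N$ with $|\operatorname{Im}N|<1$. Then $f_N$ is still bounded. While the solution stays near $m_0$, it is uniformly Lipschitz in $\tau$. So is $h$, because $\Lambda$ is a weighted mean of $\lambda$ and $\Lambda'=2(\lambda-\Lambda)\cot\tau$.

Let $F_N(\tau)=\int_0^\tau f_N$. By stationary phase, $\sqrt N F_N$ is uniformly bounded, and

$$\sqrt N F_N(\tau)=\pm\tfrac{\sqrt\pi}2(0,\sin N,\cos N)+o(1)$$

locally uniformly for $0<\pm\tau<\pi/2$. At $\tau=\pm\pi/2$ the second stationary point adds $\pm\frac{\sqrt\pi}2(0,1,0)$.

Now $S=hF_N-\int_0^\tau h'F_N=O(N^{-1/2})$. By Gronwall's inequality the solution stays within $O(N^{-1/2})$ of the unperturbed one. It therefore exists on the whole interval and is holomorphic in $(m(0),N)$.

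By bounded convergence,

$$S(\tau)=\pm\tfrac12N^{-1/2}b(m(0),N)+o(N^{-1/2})$$

locally uniformly for $0<\pm\tau<\pi/2$. At the endpoints there is the additional term $\pm\frac12b_0$, since $p^2=N\Lambda$ there. Compare (3.6) with the unperturbed equation with initial value $m(0)\pm\frac12N^{-1/2}b$. A second use of Gronwall's inequality shows that the integral terms, and the final values of $\Lambda$, differ by $o(N^{-1/2})$. This proves (3.5) uniformly on the complex domain. Cauchy's estimates give the bound on derivatives.

The map $\Psi^-$ is injective and is uniformly close to $\Psi_0^-$ in the coordinates $(m,\ln N)$. By a degree argument, $\mathcal P$ is defined for $m$ near $m_0$ and large $p^2$. For $\xi=\Psi^-(m,N)$, (3.5) gives

$$\mathcal P(\xi)=\mathcal P_0(\xi)+\Theta(m,N), \tag{3.7}$$

$$\Theta=N^{-1/2}D_m\Psi_0^+\,b(m,N)+\tfrac12\big[b_0\circ\Psi_0^++(D\mathcal P_0\,b_0)\circ\Psi_0^-\big]+o(N^{-1/2}),$$

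again with first derivatives in $(m,N)$.

We also need the derivative of $\mathcal N$. In the coordinates $(m,\ln N)$, Cramer's rule gives

$$d\ln\mathcal N(w)=\det[D_m\Psi^-,w]\,/\det D\Psi^- .$$

Conservation of the flux of the invariant measure gives

$$|\det D\Psi^-|=\frac{N\lambda(m)(1-z'^2)}{p'^2(1-z^2)},$$

where primes refer to the image point. The same formula holds for $\Psi_0^-$. The two determinants have the same sign, since the flows cross the sections in the same directions. Hence (3.5) implies

$$d\ln\mathcal N=d\ell+o(1). \tag{3.8}$$

Let $w$ be a unit vector in the cone $|d\ell(w)|\ge\kappa|w|$. Its preimage under $D\Psi^-$ has $dN=N(d\ell(w)+o(1))$. It has $dm=O(N^{1/2})$, because $\partial_N\Psi^-=O(N^{-1/2})$ and $D_m\Psi^-$ is uniformly injective. Differentiating (3.7), we obtain

$$D\mathcal P\,w=N^{1/2}\,d\ell(w)\,\big(W(m,N)+o(1)\big). \tag{3.9}$$

### 3.4. Construction of chaotic orbits

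Let $\Gamma=\{I=I_*\}\subset\Sigma$ be the circle over the pendulum orbit fixed above with $J=\delta^{-2}$, where $\delta$ is small. Up to a translation of $\ln p^2$, it does not depend on $\delta$. Within distance $O(\delta)$ of $\Gamma$, (3.7) gives

$$I(\mathcal P\xi)-I(\xi)=\delta\,\big[k_0(\xi)+k_1(\xi)\sin\mathcal N(\xi)+k_2(\xi)\cos\mathcal N(\xi)+o(1)\big]. \tag{3.10}$$

The $k_i$ are continuous and, after this translation, independent of $\delta$. The vectors $k_1,k_2$ are positive multiples of $\partial_vI,\partial_LI$ at the next unperturbed turning point.

Further, $k_0=\frac12(G+G\circ\mathcal P_0)$ with $G=\delta^{-1}dI(b_0)$. Since $J=Bp^2$ on $\Sigma$, the function $G$ is odd in $v$. By (c), $k_0$ has mean zero on $\Gamma$.

For a unit vector $c$, the continuous function

$$\min_{\psi\in\mathcal A}\ c\cdot(k_1\sin\psi+k_2\cos\psi)$$

is nonpositive on $\Gamma$. By (b) it is not identically zero, so its mean is negative, uniformly in $c$. Birkhoff averages of an irrational rotation converge uniformly. Hence there is an integer $M$ such that, for every $\xi\in\Gamma$ and every unit $c$, some phases $\varphi_0,\dots,\varphi_{M-1}\in\mathcal A$ satisfy

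$$c\cdot\sum_{i<M}(k_0+k_1\sin\varphi_i+k_2\cos\varphi_i)(\mathcal P_0^i\xi)\le-2. \tag{3.11}$$

Fix $\eta\in(0,1)$ so small that changing the phases by at most $\eta$ preserves (3.4) and changes this sum by less than $1/2$.

Call a $C^1$ arc *admissible* if it is tangent to the cone and $\mathcal N$ ranges on it over an interval of length $6\pi$. By (3.8) its length is $O(\delta^2)$. For any $\varphi\in\mathcal A$, it contains two subarcs on which $\mathcal N$ ranges over $[\varphi-\eta,\varphi+\eta]$ shifted by two different multiples of $2\pi$.

By (3.4), (3.8) and (3.9), the image of either subarc is tangent to the cone, and $\mathcal N$ varies on it by an amount of order $\eta/\delta$. For small $\delta$, each image thus contains an admissible arc. As long as the arcs stay within $O(\delta)$ of $\Gamma$, we may prescribe the phase at every step and still have two choices.

We use the phases to keep the arcs there. Put $u=(I-I_*)/\delta$. Let $K$, independent of $\delta$, bound the change of $u$ in at most $M$ steps, and set $D=K^2+K+1$. Consider an admissible arc in $|u|\le D$. Along it $u$ varies by only $O(\delta)$.

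- If the arc has a point with $|u|\le D-K-1$, any $M$ phases lead to arcs in $|u|\le D$.
- Otherwise take $c=u/|u|$ at one of its points, and choose the phases (3.11) for a nearest point of $\Gamma$. By (3.7) and (3.10), the increment $\Delta$ of $u$ along every orbit following these phases satisfies $\Delta\cdot u\le-|u|$. Therefore $|u+\Delta|^2\le|u|^2-2|u|+K^2<|u|^2$.

The construction can thus be continued indefinitely inside the compact set $|u|\le D+K$. Taking nested preimages of the arcs, we obtain a forward orbit in this set for every infinite binary sequence. Where two sequences first differ, the values of $\mathcal N$ differ by at least $2\pi-2\eta$. Hence $\mathcal P$ has entropy at least $\ln2$. Return times are bounded, so the flow has positive entropy.

Now fix $\delta$. The construction uses only strict inequalities for $\mathcal N$, for $\mathcal P,\dots,\mathcal P^M$ and for their first derivatives on a compact set. It therefore survives $C^1$-small perturbations of (3.2), and applies to (3.1) for all $j\ge j_0$ and $\beta'\le\beta_0$. Undoing the reduction by the compact symmetry group cannot decrease entropy.

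### 3.5. Arbitrary compact Lie algebras

Suppose that $\mathfrak g$ has rank at least two and $Y$ is not central. Choose a maximal abelian subalgebra containing $Y$, and a root $\alpha$ with $|\alpha(Y)|=\|\operatorname{ad}Y\|$. Let $\mathfrak s\cong\mathfrak{su}(2)$ be the corresponding root subalgebra, and take $0\ne H\in\ker\alpha$.

Then $\mathfrak s\oplus\mathbf RH$ is an orthogonal sum isomorphic to $\mathfrak u(2)$. The component of $Y$ in $\ker\alpha$ commutes with this subalgebra and drops out of the force. The subalgebra is therefore invariant under (2.1), and the restricted equation is (3.1) with $a=\|\operatorname{ad}Y\|$. Here we use that (2.1) is unchanged when the inner product is rescaled.

The only nonabelian compact Lie algebra of rank one is $\mathfrak{su}(2)$. Taking $c_0=\beta_0^2/(2\pi j_0+\pi/4)$ and recalling Section 2, we have proved the following.

**Theorem 1.** *There is an absolute constant $c_0>0$ with the following property. If $\mathfrak g$ is compact of rank at least two, $Y$ is not central, and $0<\beta^2\le c_0\|\operatorname{ad}Y\|$, then (2.1) has positive entropy on some $TS_R$. For every other pair $(\mathfrak g,Y)$ with $\mathfrak g$ compact, the entropy on $TS_R$ is zero for all $\beta>0$ and all $R$.*

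## 4. DYNAMICS ON THE SU(2)×SU(2) GROUP

As in [2], let the components of $Y$ have lengths $a_+=a\cos\alpha$ and $a_-=a\sin\alpha$. The essential parameters are $\beta^2/a$ and $\alpha$. We rescale time so that $\beta=1$. The auxiliary notation of Section 3 is now released.

Use spherical coordinates in each factor, with $\theta$ measured from $-e$ and with azimuthal velocity $\Omega$. By (2.3), each factor obeys

$$\begin{aligned}
\ddot r+\dot r&=r(\dot\theta^2+\Omega^2\sin^2\theta-\lambda),\\
\ddot\theta+(1+2\dot r/r)\dot\theta&=\sin\theta\,(\Omega^2\cos\theta-g(r)),\\
\dot\Omega+(1+2\dot r/r+2\dot\theta\cot\theta)\Omega&=k(r),
\end{aligned}\tag{4.1}$$

where $k,g$ are formed with $a_+$ or $a_-$. The factors are coupled only through $\lambda=|\dot X|^2/|X|^2$. The two azimuths have been factored out, so the *reduced flow* on $TS_R$ is eight-dimensional.

### 4.1. One factor at constant $\lambda$

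Put $h=\tan(r/2)$. The equilibria of (4.1) with $\lambda>0$ satisfy

$$\Omega=k,\qquad\Omega\cos\theta=h,\qquad\lambda=\Lambda(r):=k^2-h^2 .$$

Let $\rho,\vartheta,\eta$ be the variations of $\ln r$, $\ln\sin\theta$ and $\ln|\Omega|$. Put $\kappa=r\cot r-1$ and $\gamma=r/h-1$. For solutions proportional to $e^{st}$, the linearized equations are

$$\begin{aligned}
(s^2+s)\rho&=2\lambda(\eta+\vartheta),\\
(s^2+s+\lambda)\vartheta&=h^2(2\eta-\gamma\rho),\\
(s+1)\eta&=(\kappa-2s)\rho-2s\vartheta .
\end{aligned}$$

Their characteristic polynomial is

$$s^5+3s^4+(3+5\lambda+4h^2)s^3+(1+6\lambda+4h^2-2\lambda\kappa)s^2+\lambda P_1s-2\lambda P_0, \tag{4.2}$$

where

$$P_1=3+4\lambda+10h^2-\frac{2r}{\sin r},\qquad P_0=\lambda\kappa-h^2-rh^3=\frac r2\Lambda'(r).$$

On $(8\pi,\,8\pi+\pi/2)$ we have $\kappa'<0$, and $\kappa$ falls from $+\infty$ to $-1$. Consider the subinterval where $\kappa>0$. There $P_0=0$ defines a curve of folds,

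$$\lambda=\lambda_f(r)=(h^2+rh^3)/\kappa ,$$

with $a_+$ determined by $k^2=\lambda+h^2$. The function $\lambda_f$ increases from $0$ to $\infty$, and $(r/\sin r)'=-\kappa/\sin r<0$. Along the fold curve, $P_1$ therefore increases from $-\infty$ to $+\infty$ with positive derivative. Let $(r_*,\lambda_*)$ be its zero. At this point (4.2) is divisible by $s^2$.

The other three roots are stable. If $\kappa>3$ at $r_*$, then $h<1$ gives $\lambda_*<(1+r_*)/3$, and $P_1=0$ gives

$$2r_*<13+\tfrac43(1+r_*).$$

This means $r_*<21.5<8\pi$, which is false. Hence $0<\kappa\le3$, and

$$0<1+6\lambda+4h^2-2\lambda\kappa<3(3+5\lambda+4h^2).$$

These are the Routh–Hurwitz conditions for the remaining cubic.

The equilibrium equations can be solved nondegenerately for $(\dot r,\dot\theta,\Omega,\theta,\lambda)$ as functions of $r$. So the kernel of the linearization is one-dimensional and has a nonzero $r$-component, and the $\lambda$-derivative of the vector field is not in its range. The double zero is thus a Jordan block.

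At a fold with $r=r_f$ near $r_*$, we can consequently choose affine coordinates $(\xi_1,\xi_2,w_+)\in\mathbf R^2\times\mathbf R^3$, analytic in $r_f$, such that $r-r_f=\xi_1+O(|\xi_2|+|w_+|)$ and

$$\begin{aligned}
\dot\xi_1&=\xi_2+\cdots,\\
\dot\xi_2&=\nu_f\xi_2+A\xi_1^2+B(\lambda-\lambda_f)+\cdots,\\
\dot w_+&=\mathcal B_+w_++\cdots .
\end{aligned}\tag{4.3}$$

Here $\mathcal B_+$ is stable and $B\neq0$. The dots denote the other terms of degree at least two and, in the first and third equations, multiples of $\lambda-\lambda_f$. These equations remain valid when $\lambda$ depends on time.

The small eigenvalue $\nu_f$ has a simple zero at $r_f=r_*$, because $P_1$ does. Substituting the curve of equilibria into (4.3) gives $A=-B\Lambda''/2$ at $r_*$. This is nonzero, since $\partial_rP_0<0$ at fixed $\lambda$.

### 4.2. Reduction to three dimensions

We place the first factor near this fold and make the second act as one slow variable. Fix real numbers $C\ne0$ and $\nu$. For a large integer $j$, put

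$$\bar h=(2\pi jC)^{1/7},\qquad \bar r=2\pi j+2\arctan\bar h,\qquad\varepsilon=\frac{\lambda_*}{4\bar h^2}.$$

Choose $r_f$, and hence $a_+$, so that $\nu_f=\varepsilon\nu$. Choose $a_->0$ so that the second factor has an equilibrium with $r_-=\bar r$ and $\lambda=\lambda_f$. Bars denote values at this equilibrium. Finally set

$$R^2=\bar r^2+(r_f+\varepsilon^2c)^2 . \tag{4.4}$$

The parameter $c$ changes only $R$ and leaves the equation itself fixed.

For the second factor use the exact variables

$$\vartheta=\ln\frac{\sin\theta_-}{\sin\bar\theta},\qquad \eta=\ln\frac{\Omega_-}{\bar\Omega},\qquad \omega=\frac{\dot\vartheta}{\bar h},\qquad \ell=\eta+2\vartheta .$$

Its angular equations become

$$\begin{aligned}
\dot\eta&=(k/\bar k)e^{-\eta}-1-2\dot r_-/r_--2\bar h\omega,\\
\dot\omega&=-(1+2\dot r_-/r_-)\omega+\bar h^{-1}\cos\theta_-\,(\Omega_-^2\cos\theta_--g)-\bar h\omega^2/\cos^2\theta_- .
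\end{aligned}\tag{4.5}$$

Consider the region

$$\xi_1=\varepsilon^2\xi,\qquad \xi_2,\,w_+=O(\varepsilon^3),\qquad \ell,\eta,\omega=O(\varepsilon^4),$$

with $\xi$ and $c$ bounded. The constraint $r_+^2+r_-^2=R^2$ gives

$$r_--\bar r=-(r_*/\bar r)\,\varepsilon^2(\xi-c+o(1)).$$

Since $\cot\bar r\sim-\bar h/2$ and $\bar r$ is of order $\varepsilon^{-7/2}$, we find

$$k/\bar k-1=\varepsilon^5\big(K_0(\xi-c)+o(1)\big),\qquad g/\bar g-1=O(\varepsilon^6),\qquad \dot r_-/r_-=O(\varepsilon^9),$$

where $K_0=32Cr_*/\lambda_*^3$. We have $\bar g\cos\bar\theta=\bar h^2$ and $\bar h^2\tan^2\bar\theta=\lambda_f$, so the nonlinear terms in (4.5) are $O(|\bar h|\varepsilon^8)$. Therefore

$$\frac d{dt}\begin{pmatrix}\ell\\ \eta\\ \omega\end{pmatrix}=
\begin{pmatrix}0&-1&0\\0&-1&-2\bar h\\-\frac{\lambda_f}{2\bar h}&2\bar h+\frac{\lambda_f}{2\bar h}&-1\end{pmatrix}
\begin{pmatrix}\ell\\ \eta\\ \omega\end{pmatrix}
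+\varepsilon^5K_0(\xi-c)\begin{pmatrix}1\\1\\0\end{pmatrix}+o(\varepsilon^5). \tag{4.6}$$

The coupling back to the first factor is

$$\lambda=\lambda_fe^{2\eta+2\vartheta}+\omega^2\bar h^2\tan^2\theta_-+O(R^{-2})=\lambda_f(1+\ell+\eta)+O(\varepsilon^7).$$

These estimates hold for bounded complex values of the rescaled variables, and hence with any fixed number of derivatives.

The matrix in (4.6) has characteristic polynomial $s[(s+1)^2+4\bar h^2+\lambda_f]+\lambda_f$. One root is $-\varepsilon(1+o(1))$, and the other two have real part $-1+O(\varepsilon)$. After division by $\bar h$, the matrix is within $O(1/|\bar h|)$ of a constant matrix with simple eigenvalues $0,\pm2i$. A change of basis $\mathrm{Id}+O(1/|\bar h|)$ therefore splits it into a slow coordinate, still called $\ell$, and a damped rotation.

Divide all variables by their stated orders, and treat $c$ as a constant variable. The system takes the form

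$$\dot x=\varepsilon f_1(x,w),\qquad \dot w=\mathcal Bw+\varepsilon f_2(x,w),\qquad w\in\mathbf R^5 .$$

After a cutoff outside a fixed large ball, $f_1,f_2$ are bounded in every $C^d$, and $\|e^{t\mathcal B}\|\le C_1e^{-c_1t}$ for $t\ge0$, all uniformly in $j$.

For small $\varepsilon$, such a system has an exponentially attracting invariant graph $w=\phi(x)$ with $\|\phi\|_{C^d}=O(\varepsilon)$, for any prescribed $d$ [4]. The graph is the fixed point of $\phi=\varepsilon\int_{-\infty}^0e^{-t\mathcal B}f_2\,dt$. Only the exponential bound on $\mathcal B$ enters, so its large imaginary eigenvalues cause no difficulty.

In the time $\varepsilon t$, the flow on this graph converges in $C^d$, as $j\to\infty$, to

$$\xi''=\nu\xi'+A\xi^2+B\lambda_*\ell,\qquad \ell'=-\ell+K_0(\xi-c).$$

Put $K=B\lambda_*K_0$ and $\mu=AB\lambda_*\ell$, and rename $A\xi$ and $KAc$ as $\xi$ and $c$. We obtain

$$\xi''=\nu\xi'+\xi^2+\mu,\qquad \mu'=-\mu+K\xi-c. \tag{4.7}$$

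Both $\nu$ and $K\ne0$ can be prescribed freely.

### 4.3. A Shilnikov homoclinic orbit

For small $K>0$ and $\sigma$ near $1$, reparametrize $c=\sigma^4/4+K\sigma^2/2$. Substituting $\xi=\sigma^2/2+u$ and $\mu=-\sigma^4/4+Ky$ gives

$$u''=\nu u'+\sigma^2u+u^2+Ky,\qquad y'=-y+u. \tag{4.8}$$

At $\nu=K=0$ the origin is hyperbolic, with eigenvalues $\sigma,-\sigma,-1$. It has the homoclinic orbit

$$u=-\tfrac32\sigma^2\operatorname{sech}^2(\sigma t/2),$$

with $y$ the bounded solution of the second equation. The stable manifold lies in the zero set of $H=u'^2/2-\sigma^2u^2/2-u^3/3$.

For (4.8) we have $H'=\nu u'^2+Ku'y$, and along the homoclinic orbit $\int u'y=-\int y'^2$. The splitting of the stable and unstable manifolds, measured by $H$, is therefore the smooth function

$$\Delta=\nu\int u'^2\,dt-K\int y'^2\,dt+O(\nu^2+K^2).$$

By the implicit function theorem, homoclinic orbits exist on a surface $\nu=K\mathcal M(\sigma)+O(K^2)$, with the remainder bounded in $C^1$ in $\sigma$. By Plancherel's identity,

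$$\mathcal M(\sigma)=\int\frac{s^2|\hat u_1(s)|^2}{1+\sigma^2s^2}\,ds\Big/\int s^2|\hat u_1(s)|^2\,ds,\qquad u_1=\operatorname{sech}^2(t/2).$$

Thus $\mathcal M'<0$. For small fixed $K>0$ and fixed $\nu$, varying $c$ splits the homoclinic orbit with nonzero speed.

The eigenvalues at the origin satisfy $(s+1)(s^2-\nu s-\sigma^2)=K$. Take $\sigma=1+\sqrt K$ and the corresponding homoclinic value $\nu=O(K)$. The roots are

$$1+\sqrt K+O(K),\qquad -1-\tfrac12\sqrt K\pm\tfrac i2\sqrt K+O(K).$$

The origin is a saddle-focus. The ratio of its contraction rate to its expansion rate is

$$\chi=1-\tfrac12\sqrt K+O(K)\in(\tfrac12,1).$$

Fix a small $K$ for which $\chi$ is irrational, so that the eigenvalues have no resonances. For large $j$, the flow on the invariant graph then has a saddle-focus loop with $1/2<\chi<1$, split with nonzero speed by $R$. It is as smooth, and nonresonant to as high a finite order, as we wish. Once $j$ is fixed, these properties persist for all $(a_+,a_-)$ in an open set.

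### 4.4. Strange attractors

An *SRB measure* is an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds. By a *strange attractor* we mean the support of an ergodic SRB measure whose basin has positive Lebesgue measure. We use the following case of the theorem of Wang and Young [5].

> Let $T_{b,n}$ be embeddings of a rectangle $\mathcal I\times[-y_0,y_0]$ into itself which converge in $C^3$, jointly in $(b,u,y)$, to $(f_b(u)+y,\,0)$. Suppose that ratios of the Jacobian of $T_{b,n}$ at different points are uniformly bounded. Suppose also that $f_{b_*}:\mathcal I\to\operatorname{int}\mathcal I$ is a Misiurewicz map, and that its critical values move with nonzero speed relative to the points with the same itineraries. Then, for every large $n$, the map $T_{b,n}$ has an ergodic SRB measure for a set of $b$ of positive Lebesgue measure.

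The one-dimensional hypotheses hold for $f_b(u)=b-u^2$. Let $p(b)=(\sqrt{1+4b}-1)/2$, and take $b_*\in(1,2)$ with $b_*^2-b_*=p(b_*)$. Then $f_{b_*}^3(0)$ is the repelling fixed point $p(b_*)$, and $b^2-b-p(b)$ has positive derivative at $b_*$.

We now find such a family near the loop. Sufficient finite smoothness and nonresonance give linearizing coordinates of class $C^6$, jointly with the parameter [6]. After a rescaling of time,

$$\dot\zeta=(-\chi+i\omega)\zeta,\qquad\dot Z=Z,\qquad \zeta\in\mathbf C,\quad\omega>0 .$$

Take the section on which $\zeta=x$ is real and near $1$. Normalize so that the unstable branch returns to it at $(x,Z)=(1,\tau)$. By Section 4.3, $\tau$ can replace $R$ as the parameter. For $Z>0$ the return map is

$$(x,Z)\mapsto\big(1+G_1(\zeta,\tau),\ \tau+G_2(\zeta,\tau)\big),\qquad\zeta=xZ^{\chi-i\omega}, \tag{4.9}$$

where $G(\cdot,\tau)$ is a local diffeomorphism fixing $0$.

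From now on let $\chi,\omega$ denote their values at $\tau=0$. Put $s_n=e^{-2\pi n/\omega}$, $Z=s_n\hat Z$, $\tau=s_n^\chi\hat\tau$ and $d_n=s_n^{1-\chi}$. Since $s_n^\chi\ln s_n\to0$, the map becomes

$$(x,\hat Z)\mapsto(1+s_n^\chi\Phi_1,\ \Phi_2/d_n),$$

where, on compact sets with $\hat Z>0$, the function $\Phi_1$ is bounded in $C^4$ and

$$\Phi_2\to\hat\tau+x\varphi(\hat Z)\ \text{ in }C^4,\qquad\varphi(\hat Z)=\operatorname{Re}(c_2\hat Z^{\chi-i\omega}),\quad c_2\ne0 .$$

Let $Z_*$ be a critical point of $\varphi$. The equation

$$Z^2\varphi''+(1-2\chi)Z\varphi'+(\chi^2+\omega^2)\varphi=0$$

shows that $\varphi(Z_*)$ and $\varphi''(Z_*)$ are both nonzero. The implicit function theorem gives solutions $(x_n,Z_n,\tau_n)\to(1,Z_*,-\varphi(Z_*))$ of

$$x=1+s_n^\chi\Phi_1,\qquad\Phi_2=d_n\hat Z,\qquad\partial_{\hat Z}\Phi_2=0 .$$

Set $\hat Z=Z_n+d_nu$, $x=x_n+d_n^2y$ and $\hat\tau=\tau_n+d_n^2b$. By Taylor's formula the map is, in $C^3$,

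$$(u,y)\mapsto\big(b+\varphi(Z_*)y+\tfrac12\varphi''(Z_*)u^2+o(1),\ O(s_n^{2\chi-1})\big).$$

Since $1/2<\chi<1$, after a constant rescaling of $u,y,b$ it converges to $(b-u^2+y,\,0)$. The Jacobian of (4.9) is a constant multiple of $xZ^{2\chi(\tau)-1}\det D_\zeta G$. On the rescaled rectangle it tends to zero, and its ratios tend to one. The theorem of Wang and Young applies and gives ergodic SRB measures for a set of radii $R$ of positive measure.

Fix such an $R$, and consider the reduced flow on the nine-dimensional level set of (2.2). The measure of its Poincaré map has one positive exponent. The others are negative: one by area contraction, five by attraction to the invariant graph, and one by the decay of $X\cdot\dot X$.

For an ergodic SRB measure without zero exponents, the stable manifolds of typical points fill a set of positive Lebesgue measure [7]. Points of this set are distributed according to the measure and share its largest exponent. Restoring the two azimuths cannot lower that exponent. Integrating over $R$ by Fubini's theorem, we arrive at the second result.

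**Theorem 2.** *There is a nonempty open set of parameters $(\beta^2/a,\alpha)$ for each of which the SU(2)×SU(2) system has the following properties.*

1. *For a set of radii $R$ of positive Lebesgue measure, the reduced flow on $TS_R$ has a strange attractor. Its lift to $TS_R$ is invariant under rotations about both axes determined by $Y$.*
2. *The initial data in $\mathbf R^{12}$ whose forward orbits are bounded and have a positive Lyapunov exponent form a set of positive Lebesgue measure.*

## 5. CONCLUSION

Theorem 1 determines when the Newton-like equation on a compact Lie algebra can have positive entropy. It covers the system of [2] for every $\alpha$ and all small $\beta^2/a$. It also shows that, in the sense of entropy, the smallest chaotic compact algebra is the four-dimensional $\mathfrak u(2)$. Theorem 2 proves that the SU(2)×SU(2) system has symmetric strange attractors, as [2] inferred from simulations. It holds on an open set of parameters because the exclusion of parameters needed for attractors of Hénon type is carried out on $R$, which is set by the initial data.

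Several ingredients have earlier sources. Kicks at stationary points of a fast phase are the scattering on resonance of Chirikov and Neishtadt [8]. Prescribing their phases is akin to the anti-integrable limit [9], and symbolic choices were used to steer slow variables in [10]. Saddle-focus loops go back to Shilnikov, and their emergence from a double real eigenvalue to Belyakov [11]. Ibáñez and Rodríguez found such loops near nilpotent singularities, and with Drubi applied this to coupled systems [12]. Strange attractors near homoclinic orbits were obtained in [13]. For the Rössler system, Caby recently established SRB measures with computer assistance [14].

The constant $c_0$ and the open set in Theorem 2 are not explicit. The attractors constructed here are small and occur for $\alpha$ close to $\pi/2$. The results therefore do not settle the particular parameter values, or the routes to chaos, studied numerically in [2]. Whether U(2) also admits strange attractors remains open.
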